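# Ferromagnetic Insulator – Superconductor – Ferromagnetic Insulator Switches of Arbitrary Thickness: Optimality of the Antiparallel State

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a superconducting (S) film between two ferromagnetic insulators (FI) whose magnetizations make an angle $\varphi$. The Eilenberger equations are treated without expanding in the thickness or in the spin-mixing angle $\Theta$. For singlet pairing and identical boundaries we prove that $T_c(\varphi)$ is nondecreasing on $[0,\pi]$ at every thickness, mean free path and mixing angle. For clean films we also treat the full nonlinear theory. Among states uniform along the film, the antiparallel configuration has the lowest free energy at every temperature. If $|\Theta|\le\pi/4$, no magnetic texture, modulated order parameter or first-order transition can make superconductivity stable above the antiparallel $T_c$. For triplet pairing we obtain the pair kernel for arbitrary orientations and show that noncollinear boundaries generically cannot reduce $T_c$ of a clean film to zero.

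## I. Introduction

An exchange field breaks singlet Cooper pairs, and in layered structures this effect can be controlled. De Gennes [1] observed that the fields of two ferromagnetic insulators partly cancel in a thin superconducting spacer when they are opposed. The spacer is then a switch, and it couples the magnets antiferromagnetically. Switching has been observed in EuS/Al/EuS [2] and EuS/Au/Nb/EuS [3], and the coupling in GdN/Nb/GdN [4].

The cancellation argument averages the fields over the film, which requires a thin film and weak boundaries. Kulić and Endres [5] used the spin-mixing boundary condition of Ref. [6] to calculate $T_c$ of a clean FI-S-FI system with $d\ll\xi_0$ at $\varphi=0,\pi/2,\pi$, for singlet and triplet pairing.

The strongest general statements known to us concern metallic ferromagnets. Fominov, Golubov and Kupriyanov [7] proved that $T_c(\varphi)$ is monotonic for a symmetric trilayer in the dirty limit, taking the order parameter to be even about the midplane. Mironov and Buzdin [8] solved the clean and dirty limits with an order parameter constant across the film. They found that unequal clean ferromagnets can give an inverse or nonmonotonic dependence.

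These results concern the linear instability of the normal state, which need not be the true transition. The transition can be of first order, and it can lead to a state modulated along the film [9]. Below $T_c$, Ojajärvi et al. [10] calculated the coupling of two insulators across a dirty film, analytically in limiting cases and numerically otherwise.

In this paper we establish two results for singlet pairing.

- Theorem 1 proves monotonicity of $T_c(\varphi)$ for every mean free path and thickness. The parity of the order parameter is derived, not assumed.
- Theorem 2 concerns the full free energy of a clean film of any thickness. It covers first-order transitions, modulated states and magnetic domains, in the ranges of $\Theta$ stated there.

We know of no earlier proof of either statement. We also extend the explicit formulas of Ref. [5] to arbitrary angle and thickness, and revise two of its conclusions.

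## II. Theory of FI-S-FI systems

The film occupies $0<z<d$ and has a spherical Fermi surface and an isotropic elastic scattering rate $\Gamma\ge0$. We set $\hbar=k_B=1$ and $\xi_0=v_F/2\pi T_{c0}$, where $T_{c0}$ is the clean bulk critical temperature. For singlet pairing, the Eilenberger equation [11] at a Matsubara frequency $\omega>0$ is

$$
\mathbf v_F\cdot\nabla\hat g=\Big[\hat A+\tfrac{\Gamma}{2}\langle\hat g\rangle,\hat g\Big],\qquad \hat g^2=1,\qquad 
\hat A=\begin{pmatrix}\omega&\Delta^*\\ \Delta&-\omega\end{pmatrix}\otimes 1 . \tag{1}
$$

Angular brackets denote the Fermi-surface average. Reflection at boundary $i=l,r$ is specular and obeys [6]

$$
\hat g_{\rm out}=\hat W_i\,\hat g_{\rm in}\hat W_i^{-1},\qquad 
\hat W_i=\exp\big(\tfrac i2\Theta_i\,\tau_3\,\boldsymbol\mu_i\cdot\boldsymbol\sigma\big). \tag{2}
$$

The matrices $\tau$ and $\sigma$ act in particle-hole and spin space. The unit vectors $\boldsymbol\mu_i$ give the magnetizations, and $\boldsymbol\mu_l\cdot\boldsymbol\mu_r=\cos\varphi$.

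The angles $\Theta_i$ may depend on $x=|\hat p_z|$, with $\sup|\Theta_i|<\pi$. We write $v_z=v_Fx$ and $\beta_i=\tan(\Theta_i/2)$. The boundaries are called *identical* if $\Theta_l=\Theta_r=\Theta$.

Write the lower left block of $\hat g$ as $2(u_0-i\mathbf u\cdot\boldsymbol\sigma)$. The gap equation is $\Delta=4\pi\lambda T\sum_\omega\langle u_0\rangle$, where $\lambda$ is the coupling constant and $0<\omega<\omega_c$.

To first order in $\Delta$, the four-vector $u=(u_0,\mathbf u)$ satisfies

$$
(w+\mathbf v_F\cdot\nabla)u=\Delta e_0+\Gamma\langle u\rangle,\qquad w=2\omega+\Gamma ,
$$

where $e_0=(1,\mathbf 0)$. Equation (2) becomes $u_{\rm out}=R_iu_{\rm in}$, with

$$
R_i=e^{\Theta_iJ_i},\qquad J_i(u_0,\mathbf u)=(-\boldsymbol\mu_i\cdot\mathbf u,\;u_0\boldsymbol\mu_i),\qquad R_i-1=\beta_iJ_i(R_i+1). \tag{3}
$$

Thus $R_i$ is a rotation by $\Theta_i$ in the plane of $e_0$ and $\boldsymbol\mu_i$.

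Let $\Delta=\Delta(z)$, and write $u(\pm v_z)=s\pm a$. Then

$$
ws+v_za'=\Delta e_0+\Gamma\langle s\rangle,\qquad wa+v_zs'=0 .
$$

By Eq. (3), the boundary values are $a(0)=\beta_lJ_ls(0)$ and $a(d)=-\beta_rJ_rs(d)$.

For real functions of $z$ and $x$, put $(s_1,s_2)=\int_0^d\langle s_1s_2\rangle dz$. Define symmetric operators by the quadratic forms

$$
(s,Hs)=\int_0^d\!dz\,\Big[\Big\langle ws^2+\frac{v_z^2}{w}s'^2\Big\rangle-\Gamma\langle s\rangle^2\Big],
$$

$$
(s,b_ls)=\langle v_z\beta_ls(0)^2\rangle,\qquad (s,b_rs)=\langle v_z\beta_rs(d)^2\rangle . \tag{4}
$$

Since $H\ge2\omega$, the inverse $G=H^{-1}$ exists and is positive. Eliminating $a$ and integrating by parts gives

$$
Hs_0+\sum_ib_i\,\boldsymbol\mu_i\cdot\mathbf s=\Delta,\qquad H\mathbf s-\sum_ib_i\boldsymbol\mu_is_0=0 . \tag{5}
$$

We now eliminate the triplet part, as was done for the Usadel equation in Ref. [7]. The result is $Ms_0=\Delta$, where

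$$
M=H+b_lGb_l+b_rGb_r+\cos\varphi\,(b_lGb_r+b_rGb_l)\;\ge H . \tag{6}
$$

The inequality holds because $M-H=\sum_\alpha b^\alpha Gb^\alpha$, with $b^\alpha=\sum_i\mu_i^\alpha b_i$. Equation (6) is exact and is linear in $\cos\varphi$.

### A. $T_c$ of FI-S-FI systems with singlet superconductivity

The pair kernel $K_\omega\Delta=\langle M^{-1}\Delta\rangle$ obeys

$$
(\Delta,K_\omega\Delta)=\max_s\,\big[2(\Delta,s)-(s,Ms)\big]. \tag{7}
$$

Let $\kappa(T,\varphi)$ be the largest eigenvalue of $4\pi T\sum_\omega K_\omega$. The instability temperature for order parameters uniform along the film is $T_c(\varphi)=\sup\{T:\lambda\kappa>1\}$, taken as zero if the set is empty.

**Theorem 1.** *Let $d$ and $\Gamma$ be arbitrary.*

*(a) For identical boundaries, $T_c(\varphi)$ is nondecreasing on $[0,\pi]$. The leading instability can be taken even about the midplane.*

*(b) For arbitrary boundaries, the maximum of $T_c$ on any interval of angles is attained at an end of that interval. In particular, the global maximum is collinear.*

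*(c) If $\Gamma=0$ and $\beta_l\beta_r\ge0$ for all $x$, then $T_c(\varphi)\le T_c(\pi)$.*

**1. Identical boundaries.** Write $\boldsymbol\mu_{l,r}=\mathbf m_+\cos\frac\varphi2\pm\mathbf m_-\sin\frac\varphi2$ with orthonormal $\mathbf m_\pm$, and put $b_\pm=b_l\pm b_r$. Then

$$
M=H+\cos^2\tfrac\varphi2\;b_+Gb_++\sin^2\tfrac\varphi2\;b_-Gb_- .
$$

The operator $b_+$ preserves parity about $z=d/2$, and $b_-$ reverses it. Hence $M$ splits into an even and an odd part.

Each part acts on the half film $0<z<d/2$. Let $H_N$ be the form (4) on this interval with $s(d/2)$ free, and $H_D$ the same form with $s(d/2)=0$. With $b=b_l$,

$$
\begin{aligned}
M_e&=H_N+b\,\big[\cos^2\tfrac\varphi2\,G_N+\sin^2\tfrac\varphi2\,G_D\big]\,b,\\
M_o&=H_D+b\,\big[\cos^2\tfrac\varphi2\,G_D+\sin^2\tfrac\varphi2\,G_N\big]\,b .
\end{aligned} \tag{8}
$$

For any source $j$ we have $(j,Gj)=\max_s[2(j,s)-(s,Hs)]$. For $G_D$ the maximum runs over fewer functions, so $G_N\ge G_D$. Therefore $M_e$ decreases with $\varphi$. By Eq. (7), the top eigenvalue $\kappa_e$ of the even sector is nondecreasing.

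The odd sector varies in the opposite direction, so we must show that it never dominates. Consider two half films without magnetic terms. The first has $s=0$ at the midplane and a free end at $z=0$. The second has $s=0$ at $z=0$ and a free end at the midplane. The reflection $z\to d/2-z$ maps one onto the other, so their summed kernels have the same top eigenvalue $\kappa_*$.

Since $M_o\ge H_D$, we have $\kappa_o\le\kappa_*$. In the even sector, restrict the maximum (7) to functions with $s(0)=0$. For these, $bs=0$, and so $\kappa_e\ge\kappa_*$. Thus $\kappa=\kappa_e$ at every $T$ and $\varphi$, which proves (a).

**2. Unequal boundaries.** By Eqs. (6) and (7), $\kappa$ is a supremum of linear functions of $\cos\varphi$. It is therefore convex in $\cos\varphi$. If $\lambda\kappa\le1$ at two angles, the same holds between them. This proves (b).

For $\Gamma=0$ the directions decouple. With $y=wd/2v_z$, we have $G(0,0)=G(d,d)=\coth(2y)/v_z$ and $G(0,d)=1/(v_z\sinh2y)$. Hence

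$$
(s,(M-H)s)=\Big\langle v_z\coth 2y\,\big[\beta_l^2s(0)^2+\beta_r^2s(d)^2\big]+\frac{2v_z\beta_l\beta_r\cos\varphi}{\sinh 2y}\,s(0)s(d)\Big\rangle .
$$

Replacing $s$ by $|s|$ leaves $(s,Hs)$ unchanged. It follows that $(s,M_\varphi s)\ge(|s|,M_\pi|s|)$. Equation (7) then gives $(\Delta,K_{\omega,\varphi}\Delta)\le(|\Delta|,K_{\omega,\pi}|\Delta|)$, which proves (c). ∎

Monotonicity can fail for unequal boundaries. As $\Theta_l\to\pi$, the value $s(0)$ tends to zero while $\beta_ls(0)$ remains free. Minimizing over this product leaves

$$
\Big\langle v_z\beta_r^2s(d)^2\Big[\coth2y-\frac{\cos^2\varphi}{\sinh2y\cosh2y}\Big]\Big\rangle ,
$$

so that $\kappa$ is smallest at $\varphi=\pi/2$.

**3. Explicit formula for a clean film.** For identical boundaries and $\Gamma=0$, we have $G_N(0,0)=\coth y/v_z$ and $G_D(0,0)=\tanh y/v_z$. Equation (8) becomes $M_{e,o}=H_{N,D}+v_zB_{e,o}\,\delta(z)$, with

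$$
B_e=\beta^2\big(\cos^2\tfrac\varphi2\coth y+\sin^2\tfrac\varphi2\tanh y\big). \tag{9}
$$

The quantity $B_o$ is obtained by exchanging $\tanh$ and $\coth$.

Take a constant trial $\Delta$, as in Ref. [5]. Inverting the rank-one term with the help of $G1=1/w$ gives

$$
\ln\frac{T_{c0}}{T}=2\pi T\sum_\omega\frac1\omega\Big\langle\frac{B_e}{y\,(1+B_e\coth y)}\Big\rangle . \tag{10}
$$

By the variational principle, the largest root is a lower bound on $T_c$ at any thickness.

For $\beta,y\ll1$, the bracket reduces to $h^2/(\omega^2+h^2)$ with $h=(v_z\beta/d)\cos\frac\varphi2$. At $\varphi=0$ and $\pi/2$ this reproduces the small-$\Theta$ results of Ref. [5].

At $\varphi=\pi$ the bracket equals $\sin^2(\Theta/2)\tanh y/y$. Take $\Theta$ constant. If $d\ll v_F/\omega_c$, we recover the thickness-independent value $T_{c0}e^{-\beta^2/\lambda}$ of Ref. [5]. If instead $v_F/\omega_c\ll d\ll\xi_0$, the right side of Eq. (10) is $\sin^2(\Theta/2)[\ln(v_F/Td)+O(1)]$. Therefore

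$$
T_c(\pi)\ge C(\Theta)\,T_{c0}\,(d/\xi_0)^{\tan^2(\Theta/2)},\qquad C(\Theta)>0 . \tag{11}
$$

This exceeds the thickness-independent value once $d\gg v_F/\omega_c$. That value thus requires a stronger condition than $d\ll\xi_0$.

### B. Free energy of clean FI-S-FI systems with singlet superconductivity

We now take $\Gamma=0$ and identical boundaries, and do not linearize. The order parameter is any bounded function $\Delta(\mathbf r)$. The magnetizations may vary along the boundaries. Both are taken periodic in the plane, with arbitrary period.

Along a trajectory parametrized by time $t$, consider the Andreev equation $\dot\psi=\hat A\psi$, with $\psi\to\hat W_i\psi$ at reflections. Its propagator is $U(t)$. The form $\psi^\dagger\tau_3\psi$ is conserved at reflections and otherwise grows at the rate $2\omega\psi^\dagger\psi>0$. Hence two solutions grow and two decay. The mean of the two growth rates is

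$$
\gamma=\lim_{t\to\infty}\frac1{2t}\ln\|\wedge^2U(t)\| .
$$

Here $\|\wedge^2U\|$, the norm of the exterior square, is the product of the two largest singular values of $U$.

The free energy density relative to the normal state is

$$
\mathcal F[\Delta]=N_0\Big[\frac{\overline{|\Delta|^2}}{\lambda}-4\pi T\sum_\omega\big(\langle\bar\gamma\rangle-\omega\big)\Big], \tag{12}
$$

where $N_0$ is the density of states per spin and bars denote spatial averages. This is the trajectory representation of the quasiclassical free energy [12].

To check Eq. (12), let $\Pi$ project on the growing solutions along the decaying ones. Then $\hat g=2\Pi-1$ solves Eqs. (1) and (2), and $2\,\delta\gamma$ is the time average of ${\rm Re\,Tr}(\Pi\,\delta\hat A)$. Thus $\delta\mathcal F=0$ is the gap equation, and $\mathcal F[0]=0$.

We write $\mathcal F_\varphi$ when the magnetizations are uniform. For a profile $\Delta(z)$, let $\Delta^l$ and $\Delta^r$ be the mirror-symmetric profiles that agree with it on the left and right half, respectively.

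**Theorem 2.** *Let $T>0$ and $d$ be arbitrary.*

*(a) For any $\Theta$, any magnetization pattern and any complex $\Delta(z)$,*

$$
\mathcal F[\Delta]\ge\tfrac12\big(\mathcal F_\pi[\Delta^l]+\mathcal F_\pi[\Delta^r]\big). \tag{13}
$$

*(b) For any $\Theta$ and any mirror-symmetric $\Delta(z)$, $\mathcal F_\varphi[\Delta]$ is nonincreasing on $[0,\pi]$.*

*(c) If $|\Theta|\le\pi/2$ and $\Delta=D(z)e^{i\chi(\mathbf r)}$, with $D\ge0$ and an arbitrary phase $\chi$, then Eq. (13) holds with $D^l$ and $D^r$ on the right.*

*(d) If $|\Theta|\le\pi/4$, then for any magnetization pattern and any $\Delta(\mathbf r)$,*

$$
\mathcal F[\Delta]\ge N_0\big[\lambda^{-1}-\kappa(T,\pi)\big]\,\overline{|\Delta|^2}. \tag{14}
$$

*Hence the normal state is a global minimum for all $T>T_c(\pi)$, whatever the magnetic configuration.*

Cut each trajectory where it crosses the midplane. Each resulting *cell* lasts a time $t_0=d/v_z$ and contains one reflection. Its propagator is $C=V_+\hat WV_-$, where the $V_\pm\in SL(2,\mathbb C)$ act in particle-hole space only.

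Put $E=\ln\|\wedge^2C\|$. This number does not depend on the direction of $\boldsymbol\mu$, because spin rotations are unitary and commute with $V_\pm$. Since the norm is submultiplicative,

$$
2t_0\bar\gamma\le\tfrac12(\bar E_l+\bar E_r), \tag{15}
$$

where $\bar E_i$ is averaged over the point of reflection on boundary $i$.

**1. Order parameter uniform along the film.** The outgoing half of a cell meets the same Hermitian matrices $\hat A(z)$ as the incoming half, in reverse order. Therefore

$$
C(\boldsymbol\mu)=V^\dagger\hat W(\boldsymbol\mu)V,\qquad C(-\boldsymbol\mu)=C(\boldsymbol\mu)^\dagger .
$$

For the profile $\Delta^l$ with antiparallel magnetizations, the propagator over one period is $C_l^\dagger C_l$. The largest eigenvalue of its exterior square is exactly $e^{2E_l}$. Hence

$$
2t_0\,\gamma_\pi[\Delta^l]=E_l, \tag{16}
$$

and likewise for $\Delta^r$. Equations (15) and (16) give $\bar\gamma\le\frac12(\gamma_\pi[\Delta^l]+\gamma_\pi[\Delta^r])$. The first term of Eq. (12) equals the mean of its values for $\Delta^l$ and $\Delta^r$. This proves (a).

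The argument is an instance of reflection positivity, an idea familiar from statistical mechanics and the Casimir effect [13].

**2. Dependence on the angle.** The space $\wedge^2\mathbb C^4$ consists of three spin singlets $c=(c_1,c_0,c_{-1})$ and one spin triplet $\mathbf q$. The component $c_0$ is the singlet with one particle and one hole index.

The matrix $V$ acts on $c$ by its symmetric square $V_2$ and leaves $\mathbf q$ fixed. With spin quantized along $\boldsymbol\mu$, $\hat W$ multiplies two of the six pair states by $e^{\pm i\Theta}$ and fixes the other four. With a suitable phase for $\mathbf q$, this action is the rotation $R$ of Eq. (3) on $(c_0,\mathbf q)$.

Let $O$ be the rotation by $\pi$ about $\mathbf m_+$, which exchanges $\boldsymbol\mu_l$ and $\boldsymbol\mu_r$. For a mirror-symmetric profile,

$$
\wedge^2(C_rC_l)=\big[(1\oplus O)\wedge^2C_l\big]^2 .
$$

The matrix in square brackets is similar to

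$$
N=(P\oplus O)R_l,\qquad P=V_2V_2^\dagger>0 .
$$

Exactly two eigenvalues of $C_rC_l$ lie outside the unit circle. So $N$ has a single eigenvalue $\zeta_\varphi$ of largest modulus, $|\zeta_\varphi|>1$, and $2t_0\gamma=\ln|\zeta_\varphi|$.

Consider an eigenvector of $N$ with eigenvalue $\zeta$, $|\zeta|>1$. Let primes denote its components after $R_l$ has acted. Equation (3) and the triplet part of the eigenvalue equation give

$$
\mathbf q'-\mathbf q=\beta\boldsymbol\mu_l(c_0+c_0'),\qquad 
c_0'-c_0=-\beta\boldsymbol\mu_l\cdot(\mathbf q+\mathbf q'),\qquad \zeta\mathbf q=O\mathbf q' .
$$

Using $O\mathbf m_\pm=\pm\mathbf m_\pm$ to eliminate $\mathbf q$, we find $c_0'=r_\varphi(\zeta)c_0$, where

$$
r_\varphi=\frac{1-B}{1+B},\qquad 
B=\beta^2\Big[\cos^2\tfrac\varphi2\,\frac{\zeta+1}{\zeta-1}+\sin^2\tfrac\varphi2\,\frac{\zeta-1}{\zeta+1}\Big].
$$

Thus $\zeta$ is an eigenvalue of $N$ exactly when it is an eigenvalue of

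$$
P^{1/2}\,{\rm diag}\big(1,r_\varphi(\zeta),1\big)\,P^{1/2}.
$$

This condition is invariant under $\zeta\to\zeta^*$, so the unique dominant root is real. It is positive at $\Theta=0$, and by continuity $\zeta_\varphi>1$ for all $\Theta$.

For real $r$, let $\ell(r)$ be the top eigenvalue of the last matrix. It is continuous and nondecreasing in $r$. For real $\zeta>1$, $r_\varphi(\zeta)$ lies in $[-1,1]$ and is nondecreasing in $\varphi$. Therefore, for $\varphi'>\varphi$,

$$
\ell\big(r_{\varphi'}(\zeta_\varphi)\big)\ge\ell\big(r_\varphi(\zeta_\varphi)\big)\ge\zeta_\varphi .
$$

Since $\ell$ is bounded on $[-1,1]$, the equation $\ell(r_{\varphi'}(\zeta))=\zeta$ has a root $\zeta\ge\zeta_\varphi$. Hence $\gamma$ is nondecreasing in $\varphi$ on every trajectory, which proves (b).

**3. Arbitrary phase.** Quantize spin along the magnetization at the point of reflection. The cell then splits into two blocks $C_\pm=V_+e^{\pm i\Theta\tau_3/2}V_-$ in $SL(2,\mathbb C)$. With $E_\pm=2\ln\|C_\pm\|$,

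$$
E=\tfrac12(E_++E_-),\qquad \cosh E_\pm=\tfrac12{\rm Tr}\,C_\pm^\dagger C_\pm .
$$

Put $X=V_+^\dagger V_+$ and $Y=V_-V_-^\dagger$. Concavity of ${\rm arccosh}$ gives

$$
E\le{\rm arccosh}\Big[\tfrac12(X_{11}Y_{11}+X_{22}Y_{22})+\cos\Theta\;{\rm Re}(X_{12}Y_{21})\Big]. \tag{17}
$$

Equality holds for real $\Delta$, because then $E_+=E_-$.

The Dyson series for the entries of $V_\pm$ consist of products of $\Delta$ and $\Delta^*$ with positive weights. Replacing $\Delta$ by $|\Delta|$ therefore makes every entry of $X$ and $Y$ nonnegative and does not reduce its modulus. For $\cos\Theta\ge0$ it follows that

$$
E[\Delta]\le E[\,|\Delta|\,]. \tag{18}
$$

Together with Eqs. (15) and (16), this proves (c).

**4. Arbitrary order parameter.** We bound $E[\,|\Delta|\,]$ by its expansion to second order. Take $\Theta\ge0$, since $E$ is even in $\Theta$.

Up to unitary factors at its two ends, $C_+$ is the propagator $\tilde C$ of a $2\times2$ Andreev equation without a boundary. Its pair potential $\delta(t)$ has modulus $|\Delta|$, and its phase is $\pm\Theta/2$, with opposite signs on the two halves of the cell.

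Continue $\delta$ by its mirror image to a function of period $2t_0$. The propagator over one period is $\tilde C^\dagger\tilde C$. Its growth rate $\gamma_c$ therefore satisfies $2t_0\gamma_c=E[\,|\Delta|\,]$.

The Riccati amplitude [14] $\alpha=\psi_2/\psi_1$ obeys

$$
\dot\alpha=\delta-2\omega\alpha-\delta^*\alpha^2 . \tag{19}
$$

It follows that

$$
\frac{d|\alpha|^2}{dt}=2(1-|\alpha|^2)\,{\rm Re}(\delta^*\alpha)-4\omega|\alpha|^2,
$$

$$
\frac{d\arg\alpha}{dt}=|\delta|\big(|\alpha|+|\alpha|^{-1}\big)\sin(\arg\delta-\arg\alpha).
$$

Also, $\dot\alpha=\delta$ at $\alpha=0$. Hence the flow maps the compact convex set $\{|\alpha|\le1,\ |\arg\alpha|\le\Theta/2\}$ into itself. By Brouwer's theorem, this set contains a periodic solution.

The corresponding $\psi$ grows at the rate $\omega+[{\rm Re}\,\delta^*\alpha]_{\rm av}$, where $[\cdot]_{\rm av}$ is the average over a period. This rate is positive, so it equals $\gamma_c$.

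Let $\mathcal G=(\partial_t+2\omega)^{-1}$ on periodic functions. Its kernel is positive. Equation (19) reads $\alpha=\mathcal G\delta-\mathcal G(\delta^*\alpha^2)$, and so

$$
\gamma_c-\omega=\big[{\rm Re}\,\delta^*\mathcal G\delta\big]_{\rm av}-\big[{\rm Re}\,\delta^*\mathcal G(\delta^*\alpha^2)\big]_{\rm av}. \tag{20}
$$

The last average is an integral of ${\rm Re}\,[\delta^*(t)\delta^*(t')\alpha(t')^2]$ with positive weight. The phase of this product is at most $2\Theta\le\pi/2$ in modulus, so the average is nonnegative. Therefore

$$
\gamma_c-\omega\le Q[\,|\Delta|\,]\equiv\big[{\rm Re}\,\delta^*\mathcal G\delta\big]_{\rm av}.
$$

The functional $Q$ is a quadratic form in the values of $|\Delta|$ along the cell. Its kernel is nonnegative, since the phase differences are $0$ or $\pm\Theta$. The kernel does not depend on where the reflection occurs.

Let $D(z)$ be the root mean square of $|\Delta|$ over the plane at height $z$. Average over the point of reflection. By the Cauchy–Schwarz inequality,

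$$
\overline{|\Delta(t)|\,|\Delta(t')|}\le D(z(t))\,D(z(t')).
$$

Thus the average of $Q[\,|\Delta|\,]$ is at most $Q[D]$.

By Eqs. (16) and (20), $Q[D]$ for a left cell is the second-order term of $\gamma_\pi[D^l]$. Its angular average is therefore $(D^l,K_{\omega,\pi}D^l)/d$. The same holds on the right. Equations (15) and (18) now give

$$
\langle\bar\gamma\rangle-\omega\le\frac1{2d}\sum_{i=l,r}(D^i,K_{\omega,\pi}D^i).
$$

After multiplication by $4\pi T$ and summation over $\omega$, the right side is at most $\kappa(T,\pi)\overline{|\Delta|^2}$. This proves (d). ∎

### C. $T_c$ of FI-S-FI systems with triplet superconductivity

As in Ref. [5], take the order parameter $\Delta(z)\eta\,\mathbf n$, with $\eta=\sqrt3\,\hat p_x$ and a pinned real unit vector $\mathbf n$. We allow any direction of $\mathbf n$ and any $\Gamma$.

All amplitudes are now odd in $\hat p_x$, so the term $\Gamma\langle s\rangle^2$ drops out of Eq. (4). The source moves to the second of Eqs. (5). Solving as before gives the exact kernel

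$$
K^t_\omega=\big\langle\eta^2\,(G-Gb_nM^{-1}b_nG)\big\rangle,\qquad b_n=\sum_i(\mathbf n\cdot\boldsymbol\mu_i)\,b_i . \tag{21}
$$

The boundaries never raise $T_c$. They leave it unchanged when $\mathbf n$ is perpendicular to both magnetizations.

**1. Identical boundaries.** Put $\nu_\pm=\mathbf n\cdot(\boldsymbol\mu_l\pm\boldsymbol\mu_r)/2$, so that $b_n=\nu_+b_++\nu_-b_-$. From Eq. (9),

$$
v_zM_e^{-1}(0,0)=(\tanh y+B_e)^{-1},\qquad v_zM_o^{-1}(0,0)=(\coth y+B_o)^{-1}.
$$

A constant trial $\Delta$ then gives a lower bound on $T_c$ through

$$
\frac1\lambda=4\pi T\sum_\omega\frac{\langle\eta^2(1-L)\rangle}{w},\qquad
L=\frac{\beta^2}{y}\Big[\frac{\nu_+^2}{\tanh y+B_e}+\frac{\nu_-^2}{\coth y+B_o}\Big]. \tag{22}
$$

**2. Noncollinear magnetizations.** Let $\Gamma=0$, $\beta\ne0$ and $0<\varphi<\pi$. As $\omega\to0$,

$$
L\to(\mathbf n\cdot\mathbf m_+)^2+(\mathbf n\cdot\mathbf m_-)^2\frac{\beta^2\sin^2(\varphi/2)}{1+\beta^2\sin^2(\varphi/2)} .
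$$

This limit is less than one unless $\mathbf n$ is parallel to $\boldsymbol\mu_l+\boldsymbol\mu_r$. Apart from that case, the sum in Eq. (22) diverges logarithmically as $T\to0$. Hence $T_c>0$ for every thickness and every mixing angle.

**3. Perpendicular magnetizations.** Let $\mathbf n=\boldsymbol\mu_l\perp\boldsymbol\mu_r$, $\Gamma=0$ and $\beta,y\ll1$. Equation (22) becomes

$$
\ln\frac{T_{c0}}T=\tfrac12\langle\eta^2\Phi(k)\rangle,\qquad 
\Phi(k)=\sum_{m=\frac12,\frac32,\dots}\frac{k^2}{m(m^2+k^2)},\qquad k=\frac{x\beta\xi_0T_{c0}}{\sqrt2\,d\,T}.
$$

This is the equation obtained in Ref. [5], where reentrant behavior was reported. However, the equation has only one root. To see this, consider

$$
k\Phi'(k)=\sum_m\frac{2mk^2}{(m^2+k^2)^2}.
$$

For $k\ge1$, the summand has a single maximum in $m$. The sum is at most its integral plus this maximum, that is, at most $1+0.65$. For $k\le1$, the first term is at most $1$, and the others sum to at most $2\sum_{m\ge3/2}m^{-3}<0.83$.

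Thus $k\Phi'<2$. The right side of the equation grows more slowly with $\ln(1/T)$ than the left side, so the equation admits no reentrance.

## III. Discussion

For identical boundaries, the ordering $T_c(0)\le T_c(\pi/2)\le T_c(\pi)$ of the thin clean film holds at any thickness and mean free path, and it extends to all angles. The widest temperature window for switching is always the one between the two collinear states. Within this window, the normal state becomes unstable at a single threshold angle.

Unequal boundaries can produce a minimum of $T_c$ at an intermediate angle, but never a strict maximum. Such a maximum, or an inverse effect with identical boundaries, would require physics outside the present model.

In clean films the advantage of the antiparallel state persists below $T_c$. By Theorem 2(a), it has the lowest free energy among states uniform along the film, at any boundary strength. Its thermodynamic transition temperature in this class is therefore the highest, whatever the order of the transition.

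For $|\Theta|\le\pi/4$, Theorem 2(d) removes the restriction to uniform states. The linear instability of the antiparallel film then gives exactly the highest temperature at which the device can be a stable superconductor. Domain walls and modulated states cannot raise it, and no first-order transition precedes it. This range includes the small mixing angles expected for wide-gap insulators [5,6].

For triplet pairing, the sensitivity to the orientation of $\mathbf n$ was proposed as a probe in Ref. [5] and has also been studied in bilayers [15]. Equation (21) gives this dependence for arbitrary orientation and thickness. With noncollinear magnetizations and identical boundaries, a clean triplet film can be driven normal at all temperatures only if $\mathbf n$ lies along the bisector of the magnetizations.

All results are within weak-coupling quasiclassical theory with specular boundaries, and $\mathcal F$ contains only the superconducting part of the magnetic coupling. Several questions remain open:

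- We have not proved Theorem 2 in the presence of impurities.
- Below $T_c(\pi)$, we have not compared states whose amplitude varies along the film.
- We do not claim that the thresholds $\pi/2$ and $\pi/4$ are optimal.
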